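\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Haar basis theorem in Besov spaces]
{A short proof of the Haar basis theorem in limiting Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

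\begin{abstract}
Garrig\'os, Seeger and Ullrich determined the Besov spaces $B^s_{p,q}(\R^d)$ in which all strongly admissible enumerations of the Haar system are Schauder bases. We give a short proof of their theorem, using atoms that may jump across dyadic hyperplanes. The argument also yields their results on unconditionality, on local convergence and on the uniform boundedness of dyadic averages, and it settles a density question which they left open.
\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove, for all indices, the characterization in \cite{GSU} of the Schauder basis property of the Haar system in $B=B^s_{p,q}(\R^d)$. We use textbook facts about Besov spaces, listed in \S\ref{S:norms}, and no earlier result about Haar expansions in these spaces.

Let $\cD_k$ be the family of cubes $2^{-k}(\mu+[0,1)^d)$, $\mu\in\Z^d$. With $h^{(0)}=\one_{[0,1)}$ and $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$, the Haar system $\cH_d$ consists of the functions
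\[
h(x)=\prod_{i=1}^d h^{(\epsilon_i)}(2^kx_i-\mu_i),\qquad k\ge0,\quad \mu\in\Z^d,\quad \epsilon\in\{0,1\}^d,
\]
where $\epsilon=0$ is allowed only for $k=0$. We call $k=k(h)$ the \emph{level} of $h$ and put $h^*(f)=2^{kd}\int fh$. Each basis property below includes the requirements that $\cH_d\subset B$ and that the $h^*$ extend continuously from $\cS$ to $B$. The extension is unique if $p,q<\infty$. In general, positive statements refer to the extension given in \S\ref{S:upper}, and negative ones hold for any extension.

An enumeration $\cU=\{u_n\}$ of $\cH_d$, with partial sums $S_Rf=\sum_{n\le R}u_n^*(f)u_n$, is a \emph{Schauder basis} if $S_Rf\to f$ in $B$ for all $f\in B$. It has the \emph{local Schauder basis property} if $\chi\cdot(S_Rf-f)\to0$ in $B$ for all $f\in B$ and $\chi\in C_c^\infty$. If all enumerations are Schauder bases, $\cH_d$ is an \emph{unconditional basis}.

\begin{definition}[\cite{GSU}]
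We call $\cU$ \emph{strongly admissible} if, for some integer $b\ge1$, the inequality $k(u_{n'})\ge k(u_n)+b$ forces $n'>n$ whenever $u_n$ and $u_{n'}$ are supported in a common cube $\nu+[-2,3]^d$, $\nu\in\Z^d$.
\end{definition}

Throughout, $s\in\R$, $0<p,q\le\infty$, and
\[
\sigma=\max\{\tfrac dp-d,\ \tfrac1p-1\},\qquad \rho=\min\{1,p\}.
\]
The main result is \cite[Theorem 1.3]{GSU}.

\begin{theorem}\label{T:main}
All strongly admissible enumerations of $\cH_d$ are Schauder bases of $B^s_{p,q}(\R^d)$ if and only if $p,q<\infty$ and either

\smallskip
{\rm(i)} \ $\sigma<s<\min\{1,\frac1p\}$, \ or

\smallskip
{\rm(ii)} \ $s=\sigma$ and $\frac d{d+1}<p=q\le1$.
\end{theorem}

The companion results are stated in terms of three conditions:
\begin{align}
&s>\sigma, &&\text{or}\quad s=\sigma,\ q\le\rho,\ p<\infty; \label{C1}\\
&s<1, &&\text{or}\quad s=1,\ q\le\rho; \label{C2}\\
&s<1/p, &&\text{or}\quad s=1/p,\ q=\infty. \label{C3}
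\end{align}

\begin{theorem}\label{T:local}
{\rm(a)} $\cH_d$ is an unconditional basis of $B$ exactly when $p,q<\infty$ and $\sigma<s<\min\{1,1/p\}$.

{\rm(b)} All strongly admissible enumerations have the local Schauder basis property exactly when $q<\infty$, $s<\min\{1,1/p\}$ and \eqref{C1} holds.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.4 of \cite{GSU}, with one amendment. Part (b) includes the case $p=\infty$, $-1<s<0$, $q<\infty$, which is absent from the list given there. Those spaces are not separable, but this does not prevent local convergence.
\end{remark}

\subsection*{\it Dyadic averaging operators}
Let $\E_N$ replace a function by its mean on each cube of $\cD_N$. Fix an integer $b\ge1$. By a \emph{truncation at level} $N\ge0$ we mean an operator $Pf=\sum_h m_h\,h^*(f)\,h$ with
\[
|m_h|\le1,\qquad m_h=1\ \text{ if } k(h)<N,\qquad m_h=0\ \text{ if } k(h)\ge N+b.
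\]
Thus $\E_N$ is a truncation, and a Haar multiplier bounded by $1$ that involves only level $N$ is a difference of two truncations. The next theorem contains \cite[Theorem 1.8]{GSU} and the statements on uniform bounds in \cite[Theorem 1.9]{GSU}.

\begin{theorem}\label{T:EN}
The $\E_N$ have uniformly bounded extensions from $\cS$ to $B$ if and only if \eqref{C1}, \eqref{C2} and \eqref{C3} hold. In that case all truncations (with a fixed $b$) are uniformly bounded on $B$.
\end{theorem}

\subsection*{\it Earlier work}
Unconditionality in the range (i), and the failure of the basis property outside its closure, are due to Triebel \cite{Tr78,Tr10}. Oswald \cite{Os18} treated the limiting cases with $p<1$ on the unit cube, using smooth atoms and local means; see also \cite{Os20} for spaces defined by first differences. The proof in \cite{GSU} starts from bounds, taken from \cite{GSU18}, for the operators $L_k\E_NL_j$, where the $L_k$ are local means. These bounds depend on three scales and are summed in eight propositions, according to the signs of $j-N$, $k-N$ and $p-1$. Bourdaud's localized spaces and interpolation then lead to the positive part of Theorem \ref{T:main}. The wavelet argument in \cite{GSU17}, for $d=1$ and away from the endpoints, has a similar division into cases.

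We keep several ideas from these papers. From \cite{GSU17,GSU18} we take the comparison of $\E_N$ with a smooth frequency cutoff $\Pi_N$, and the observation that cancellation confines attention to a neighborhood of the dyadic grid. The enumeration and the test functions in \S\S\ref{S:nec}--\ref{S:rest} are streamlined versions of those in \cite{GSU}; related examples appear in \cite{Os18}. Atoms with jumps are not new (see \cite{Sm} and its references), and testing partial sums on atoms is a familiar method in Hardy spaces \cite{Wo}.

\subsection*{\it Guide through this paper}
The simplification comes from one observation: for a truncation $P$ at level $N$, the whole difference $Pf-\Pi_Nf$ is a sum of piecewise smooth atoms \emph{of the single scale} $2^{-N}$. So we never need to compare three scales. Lemma \ref{L:synth} estimates the Besov norm of such a sum, and Lemma \ref{L:trunc} estimates its coefficients, both for $p\le1$ and $p\ge1$ at once. All positive results follow in \S\S\ref{S:upper}--\ref{S:sums}. The necessity in Theorem \ref{T:main} is derived in \S\ref{S:nec} from one inequality for step functions, without duality or difference norms. Three short examples in \S\ref{S:rest} complete the other two theorems, and \S\ref{S:dense} answers the density question in \cite[\S8.1]{GSU}. We do not reprove the sharp growth rates that \cite{GSU} obtains when uniform boundedness fails.

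\section{Preparatory results}

Implicit constants may depend on $d,s,p,q,b$ and on fixed auxiliary functions. The usual modifications are understood for infinite exponents. If at most $K$ of the functions $F_\mu$ are nonzero at any point of a measure space, then H\"older's inequality (the $p$-triangle inequality if $p\le 1$) gives
\begin{equation}\label{overlap}
\Big\|\sum_\mu F_\mu\Big\|_p\le K^{(1-1/p)_+}\Big(\sum_\mu\|F_\mu\|_p^p\Big)^{1/p}.
\end{equation}
We also recall the elementary convolution inequality, valid for $\delta>0$:
\begin{equation}\label{conv}
\Big\|\Big\{\Big(\sum_j\big(2^{-\delta|j-k|}|\lambda_j|\big)^\rho\Big)^{1/\rho}\Big\}_k\Big\|_{\ell^q}\lc_\delta\|\lambda\|_{\ell^q}.
\end{equation}

\subsection{\it Besov quasi-norms}\label{S:norms}
Let $\varphi_0\in C_c^\infty(\{|\xi|<1\})$ equal $1$ for $|\xi|\le1/2$, and let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$. For $f\in\cS'$ put $\widehat{f_j}=\varphi_j\widehat f$ and $\Pi_Nf=\sum_{0\le j<N}f_j$. By definition, $f\in B$ if $\{2^{js}\|f_j\|_p\}\in\ell^q$.

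Fix an integer $M>|s|+d/p+2$ and $\beta_0\in C_c^\infty((-\frac12,\frac12)^d)$ with $\widehat{\beta_0}(\xi)\ne0$ for $|\xi|\le1$. Put $\beta=\Delta^M\beta_0$, $\beta_k=2^{kd}\beta(2^k\cdot)$ for $k\ge1$, and $L_kf=\beta_k*f$ for $k\ge0$. We use the following standard facts.

\smallskip
(F1) \emph{Local means} (\cite[2.5.3]{Tr92}, \cite[Theorem 1.7]{Tr06}). For $f\in\cS'$,
\[
\|f\|:=\big\|\{2^{ks}\|L_kf\|_p\}_{k\ge0}\big\|_{\ell^q}\approx\big\|\{2^{js}\|f_j\|_p\}_{j\ge0}\big\|_{\ell^q}.
\]

(F2) \emph{Peetre's inequality} (\cite[1.4.1]{Tr83}). For fixed $A>d/p$, the function $f_j^{\sharp}(x)=\sup_y(1+2^j|y|)^{-A}|f_j(x+y)|$ satisfies $\|f_j^{\sharp}\|_p\lc\|f_j\|_p$.

\smallskip
(F3) \emph{Smooth atoms} (\cite{FJ}, \cite[Theorem 13.8]{Tr97}). If $\eta\in C_c^\infty$ has vanishing moments up to order $M$, then for finite sums over $j\ge0$, $\mu\in\Z^d$,
\[
\Big\|\sum_{j,\mu}c_{j,\mu}\,\eta(2^j\cdot-\mu)\Big\|\lc\big\|\{2^{j(s-d/p)}\|c_{j,\cdot}\|_{\ell^p}\}_j\big\|_{\ell^q}.
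\]

(F4) \emph{General properties} (\cite{Tr83,Tr92}). The space $B$ is complete, multiplication by $\chi\in C^\infty_c$ is bounded on it, and $\sup_N\|\Pi_Nf\|\lc\|f\|$. If $p,q<\infty$, then $\Pi_Nf\to f$ and $C_c^\infty$ is dense. Otherwise $B$ is not separable, and for $q=\infty$ neither is the subspace of elements supported in a given cube. (The last two statements can be read off from a wavelet expansion \cite[Theorem 1.64]{Tr06}.)

\subsection{\it Atoms with jumps}
Let $Q_{j,\mu}=2^{-j}(\mu+[-1,1]^d)$. Up to its boundary this is a union of $2^d$ cubes of $\cD_j$. For $j\ge N$ it is contained in $Q_{N,\nu}$, where $\nu$ is a lattice point nearest to $2^{N-j}\mu$.

\begin{definition}
A \emph{$j$-atom at $\mu$} is a function $a$ supported in $Q_{j,\mu}$ such that

(i) in the interior of each cube of $\cD_{j+b}$, $a$ is $C^2$ and $|\partial^\alpha a|\le2^{j|\alpha|}$ for $|\alpha|\le2$;

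(ii) $\int a=0$ if $j\ge1$.

\noindent
The atom is \emph{smooth} if $a\in C_c^\infty(\R^d)$. We put
\[
[g]_j=\inf\Big\{2^{j(s-d/p)}\|c\|_{\ell^p}\ :\ g=\sum_{\mu\in\Z^d}c_\mu a_\mu\ \text{a.e.},\ \ a_\mu\text{ a $j$-atom at }\mu\Big\},
\]
and write $[g]_j^\circ$ for the same infimum with smooth atoms only.
\end{definition}

An absolutely convex combination, finite or infinite, of $j$-atoms at $\mu$ is again one. Hence
\begin{equation}\label{subadd}
\Big[\sum_i g_i\Big]_j^\rho\le\sum_i[g_i]_j^\rho .
\end{equation}
If the right side is finite the series converges in $L^\infty$, because $\|g\|_\infty\lc_j[g]_j$.

The first lemma is the decomposition of Frazier and Jawerth \cite{FJ}. We recall its proof.

\begin{lemma}\label{L:FJ}
For $f\in B$ and $j\ge0$ we have $[f_j]_j^\circ\lc2^{js}\|f_j\|_p$.
\end{lemma}

\begin{proof}
Since $\widehat{\beta_j}\neq0$ on the support of $\varphi_j$, we can write $f_j=\beta_j*F_j$ with $F_j=\kappa_j*f_j$, where $\kappa_0,\kappa\in\cS$ and $\kappa_j=2^{jd}\kappa(2^j\cdot)$ for $j\ge1$. The cubes $J_\mu=2^{-j}(\mu+[-\frac12,\frac12)^d)$ tile $\R^d$, and $\sup_{J_\mu}|F_j|\lc\inf_{J_\mu}f_j^{\sharp}$. So $\beta_j*(F_j\one_{J_\mu})=c_\mu a_\mu$ with a smooth $j$-atom $a_\mu$ and $|c_\mu|\lc\inf_{J_\mu}f_j^{\sharp}$. Thus $2^{-jd/p}\|c\|_{\ell^p}\lc\|f_j^{\sharp}\|_p$, and (F2) applies.
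\end{proof}

In the opposite direction we allow jumps. Let $\tau=(d/p-d)_+-1$.

\begin{lemma}\label{L:synth}
If $p\ge1/2$, then
\[
2^{ks}\|L_kg\|_p\lc[g]_j\cdot
\begin{cases}
2^{-(k-j)(1/p-s)},&k\ge j,\\
2^{-(j-k)(s-\tau)},&k<j.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $g=\sum c_\mu a_\mu$. If $k\ge j$, then $L_ka_\mu$ is $O(1)$ and is supported in the double of $Q_{j,\mu}$. The points of this cube within distance $2^{-k}$ of a face of a cube in $\cD_{j+b}$ form a set of measure $O(2^{j-k}2^{-jd})$. At the other points Taylor's formula and the vanishing moments of $\beta$ give $|L_ka_\mu|\lc2^{2(j-k)}\le2^{(j-k)/p}$. Hence $\|L_ka_\mu\|_p\lc2^{(j-k)/p}2^{-jd/p}$, and we apply \eqref{overlap} with $K=O(1)$.

If $k<j$, then $\int a_\mu=0$, and so $|L_ka_\mu|\lc2^{(k-j)(d+1)}$. This function is supported within distance $O(2^{-k})$ of $2^{-j}\mu$. By \eqref{overlap} with $K=O(2^{(j-k)d})$,
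\[
\|L_kg\|_p\lc2^{(j-k)d(1-1/p)_+}\,2^{(k-j)(d+1)}\,2^{-kd/p}\|c\|_{\ell^p}=2^{(j-k)\tau}\,2^{-jd/p}\|c\|_{\ell^p}.\qedhere
\]
\end{proof}

Conditions \eqref{C1} and \eqref{C2} imply $\sigma\le1$, that is $p\ge\frac d{d+1}\ge\frac12$. Also \eqref{C1} implies $s>\tau$, since $\sigma\ge\tau$ with equality only for $p=\infty$. Summing in $k$, with the help of \eqref{conv} in part (b), we obtain the following.

\begin{corollary}\label{C:synth}
{\rm(a)} If \eqref{C1}--\eqref{C3} hold, then $\|g\|\lc[g]_j$. In particular $\cH_d\subset B$.

{\rm(b)} If $p\ge1/2$, $\tau<s<1/p$ and $q<\infty$, then $\|\sum_jg_j\|\lc\|\{[g_j]_j\}\|_{\ell^q}$. The series converges in $B$ when the right side is finite.
\end{corollary}

\section{Upper bounds}\label{S:upper}

Let $P$ be a truncation at level $N$, let $g\in L^1_{\rm loc}$, and let $I\in\cD_N$. For $N\ge1$ the levels below $N$ add up to $\E_N$, and the other Haar functions have mean zero. The next two properties follow directly.

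\smallskip
(P1) $Pg$ is constant on each cube $J\in\cD_{N+b}$, and on $I$ it is bounded by $C2^{Nd}\sum_{J\in\cD_{N+b},\,J\subset I}|\int_Jg|$.

\smallskip
(P2) If $N\ge1$, then $P1=1$ and $\int_IPg=\int_Ig$.

\begin{lemma}\label{L:trunc}
Every truncation $P$ at level $N$ satisfies
\begin{align}
[Pg-g]_N&\lc2^{-(N-j)(1-s)}[g]_j^\circ, && j<N,\label{low}\\
[Pg]_N&\lc2^{-(j-N)(s-\sigma)}[g]_j^\circ, && j\ge N.\label{high}
\end{align}
\end{lemma}

\begin{proof}
Let $g=\sum c_\mu a_\mu$ with smooth $j$-atoms.

Suppose $j<N$. For $I=2^{-N}(\nu+[0,1)^d)$ let $\gamma_\nu$ be the sum of the $2^d$ numbers $|c_\mu|$ with $I\subset Q_{j,\mu}$. On $I$ we have
\[
|\partial^\alpha g|\le2^{j|\alpha|}\gamma_\nu\le2^{j-N}\gamma_\nu\,2^{N|\alpha|},\qquad|\alpha|=1,2.
\]
In particular $g$ differs from a constant by $O(2^{j-N}\gamma_\nu)$ on $I$. By (P1) and (P2), $\one_I(Pg-g)$ is therefore $O(2^{j-N}\gamma_\nu)$ times an $N$-atom at $\nu$. Each $c_\mu$ occurs in $O(2^{(N-j)d})$ of the sums $\gamma_\nu$, so that $2^{-Nd/p}\|\gamma\|_{\ell^p}\lc2^{-jd/p}\|c\|_{\ell^p}$. This gives \eqref{low}.

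Suppose $j\ge N$. If $Q_{j,\mu}$ lies in the closure of one cube of $\cD_{N+b}$, then $j\ge1$, $\int a_\mu=0$, and $Pa_\mu=0$ by (P1). Assign each remaining $\mu$ to one $\nu$ with $Q_{j,\mu}\subset Q_{N,\nu}$. By (P1) and (P2), $Pa_\mu$ is $O(2^{(N-j)d})$ times an $N$-atom at $\nu$. The cubes assigned to a given $\nu$ meet one of $O(1)$ hyperplanes, so there are $O(2^{(j-N)(d-1)})$ of them. By \eqref{overlap} for counting measure,
\[
[Pg]_N\lc2^{N(s-d/p)}\,2^{(N-j)d}\,2^{(j-N)(d-1)(1-1/p)_+}\|c\|_{\ell^p}.
\]
Since $\frac dp-d+(d-1)(1-\frac1p)_+=\sigma$, this is \eqref{high}.
\end{proof}

Assume now \eqref{C1}--\eqref{C3}, and let $g_j$ be functions such that $\lambda_j=[g_j]_j^\circ$ is a sequence in $\ell^q$. The lemma and \eqref{subadd} give the basic estimate
\begin{equation}\label{basic}
\Big[\sum_{j\ge0}Pg_j-\sum_{j<N}g_j\Big]_N\lc\omega_N(\lambda),
\end{equation}
where
\[
\omega_N(\lambda)^\rho=\sum_{j<N}\big(2^{-(N-j)(1-s)}\lambda_j\big)^\rho+\sum_{j\ge N}\big(2^{-(j-N)(s-\sigma)}\lambda_j\big)^\rho .
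\]
In each sum, either the weights decay geometrically, or they equal $1$ and $\ell^q\subset\ell^\rho$. Hence the first two of the following statements hold; the third is \eqref{conv}.
\begin{align}
\sup\nolimits_N\omega_N(\lambda)&\lc\|\lambda\|_{\ell^q},\label{om1}\\
\lim\nolimits_{N\to\infty}\omega_N(\lambda)&=0&&\text{if $s<1$ and $q<\infty$},\label{om2}\\
\|\{\omega_N(\lambda)\}_N\|_{\ell^q}&\lc\|\lambda\|_{\ell^q}&&\text{if }\sigma<s<1.\label{om3}
\end{align}

\begin{proof}[Proof of Theorem \ref{T:EN}: sufficiency]
For $f\in B$ take $g_j=f_j$, so that $\|\lambda\|_{\ell^q}\lc\|f\|$ by Lemma \ref{L:FJ}. By Lemma \ref{L:trunc} and \eqref{om1}, $\sum_j\|\E_Nf_j\|_\infty\lc_N\|f\|$ for each $N$. Thus
\[
h^*(f):=\sum_jh^*(f_j)
\]
is a continuous functional on $B$ for each $h\in\cH_d$. It agrees with the integral when $f$ is locally integrable, since then $\Pi_Nf\to f$ in $L^1_{\rm loc}$. With this definition $Pf=\sum_jPf_j$, and Corollary \ref{C:synth}(a) gives
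\begin{equation}\label{compare}
\|Pf-\Pi_Nf\|\lc[Pf-\Pi_Nf]_N\lc\omega_N(\lambda)\lc\|f\|.
\end{equation}
It remains to recall that $\|\Pi_Nf\|\lc\|f\|$.
\end{proof}

\section{Partial sums and localization}\label{S:sums}

We prove the sufficiency in Theorems \ref{T:main} and \ref{T:local}. In all these cases $q<\infty$, $s<\min\{1,1/p\}$ and \eqref{C1} holds. So \S\ref{S:upper} and both parts of Corollary \ref{C:synth} apply.

\subsection{\it Unconditionality}
Let $s>\sigma$ and $p<\infty$. Write the projection onto a finite subset of $\cH_d$ as $\sum_NT_N$, where $T_N$ involves only level $N$. As $T_N$ is a difference of two truncations, \eqref{compare} gives $[T_Nf]_N\lc\omega_N(\lambda)$. By Corollary \ref{C:synth}(b) and \eqref{om3}, $\|\sum_NT_Nf\|\lc\|f\|$.

For $f\in C_c^\infty$ the functions $\E_Nf$ belong to $\Span\cH_d$, and they converge to $f$ by \eqref{compare} and \eqref{om2}. Thus every enumeration has dense span and uniformly bounded partial sums, and so it is a Schauder basis.

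\subsection{\it Local convergence and the endpoint}
Let $\cU$ be strongly admissible with constant $b$. Given $R$ and $\nu\in\Z^d$, let $N=N(R,\nu)$ be the least level of a function $u_n$, $n>R$, supported in $Q_{0,\nu}$. Among the Haar functions supported in this cube, $u_1,\dots,u_R$ include all those of level $<N$ and, by admissibility, none of level $\ge N+b$. Hence, on integrable functions supported in $Q_{0,\nu}$, $S_R$ coincides with a truncation at level $N$. Also $N(R,\nu)\to\infty$ as $R\to\infty$.

Let $f\in B$ and decompose each $f_j$ as in Lemma \ref{L:FJ}. Assign each atom to one cube $Q_{0,\nu}$ containing its support. This gives $f_j=\sum_\nu f_j^\nu$, where the numbers $\lambda_j^\nu=[f_j^\nu]_j^\circ$ satisfy
\begin{equation}\label{split}
\|\{\lambda_j^\nu\}_\nu\|_{\ell^p}\lc2^{js}\|f_j\|_p .
\end{equation}
The series $f^\nu=\sum_jf_j^\nu$ converges in $B$ by Corollary \ref{C:synth}(b). A compact set meets only finitely many $Q_{0,\nu}$, so we may interchange the sums in $j$ and $\nu$ to get $f=\sum_\nu f^\nu$ and $h^*(f)=\sum_\nu h^*(f^\nu)$. Therefore
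\begin{equation}\label{sumnu}
S_Rf-f=\sum_\nu(S_Rf^\nu-f^\nu),
\end{equation}
a locally finite sum whose $\nu$th term is supported in $Q_{0,\nu}$. By \eqref{basic} and Corollary \ref{C:synth}, with $N=N(R,\nu)$,
\[
\|S_Rf^\nu-f^\nu\|\lc\omega_N(\lambda^\nu)+\|\{\lambda_j^\nu\}_{j\ge N}\|_{\ell^q}.
\]
By \eqref{om1} and \eqref{om2}, the right side is $O(\|\lambda^\nu\|_{\ell^q})$ and tends to $0$ as $R\to\infty$.

Multiplication by $\chi\in C_c^\infty$ leaves a fixed finite set of terms in \eqref{sumnu}, so the local Schauder basis property holds. If $p=q\le1$, then
\[
\|S_Rf-f\|^p\le\sum_\nu\|S_Rf^\nu-f^\nu\|^p\longrightarrow0
\]
by dominated convergence, because $\sum_\nu\|\lambda^\nu\|_{\ell^p}^p\lc\|f\|^p$ by \eqref{split}. This is case (ii) of Theorem \ref{T:main}.\qed

\section{Necessary conditions for the Schauder basis property}\label{S:nec}

The indices $s,p,q$ are now arbitrary.

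\subsection{\it A strongly admissible enumeration}\label{S:enum}
Put $\ell(\nu)=\lfloor|\nu|_\infty/4\rfloor$, and give a Haar function $h$ supported in $\nu+[0,1]^d$ the weight $k(h)+\ell(\nu)$. Each weight occurs finitely often. Let $\cU_0$ list $\cH_d$ in order of nondecreasing weight. Within a cube of side $5$ the value of $\ell$ varies by at most $1$, so $\cU_0$ is strongly admissible with $b=2$. The projection $S^{(m)}$ onto the functions of weight $<m$ is one of its partial sums, and
\begin{equation}\label{slant}
S^{(m)}f=\E_{m-\ell(\nu)}f\quad\text{on }\nu+[0,1)^d,\quad\text{if }\ell(\nu)<m .
\end{equation}
In particular, for $m\geq 1$, $S^{(m)}f=\E_mf$ if $f$ is supported in $\Omega=(-3,3)^d$.

Suppose that $\cU_0$ has the local Schauder basis property, as it does if it is a Schauder basis. Take $\chi\in C_c^\infty$ equal to $1$ on $\Omega$. Every $f\in B$ supported in $\Omega$ is a limit of elements of $\chi\cdot\Span\cH_d$, so $q<\infty$ by (F4). Moreover $\E_Nf\to f$ for $f\in C_c^\infty(\Omega)$, and the uniform boundedness principle for the operators $\chi S^{(N)}$ gives
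\begin{equation}\label{star}
\sup_{N\ge1}\|\E_Nf\|\lc\|f\|,\qquad f\in C_c^\infty(\Omega).
\end{equation}

\begin{proposition}\label{P:top}
If \eqref{star} holds, then $s\le1$ and \eqref{C3} holds. If $s=1$, there is no nonzero $f\in C_c^\infty$ with $\|\E_Nf-f\|\to0$.
\end{proposition}

\begin{proposition}\label{P:bottom}
{\rm(a)} If \eqref{star} holds, then $s>\sigma$, or $s=\sigma$ and $q\le\rho$.

{\rm(b)} If $s=\sigma$ and the $S^{(m)}$ are uniformly bounded on $B$, then $q\ge p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}: necessity]
Let $\cU_0$ be a Schauder basis. Then $p,q<\infty$ by separability, and the $S^{(m)}$ are uniformly bounded. Proposition \ref{P:top} gives $s<\min\{1,1/p\}$. Proposition \ref{P:bottom} gives $s>\sigma$, or else $s=\sigma$ and $p=q\le1$. In the latter case $\sigma<1$, which means $p>\frac d{d+1}$.
\end{proof}

\subsection{\it A lower bound for step functions}
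Let $\Theta(t)=\int_{y_1<t}\beta(y)\,dy$. This function is supported in $(-\frac12,\frac12)$. It is not identically zero, since the Fourier transform of $\Theta'$ is $\widehat\beta(\xi_1,0,\dots,0)$.

\begin{lemma}\label{L:jump}
If $g$ is constant on the cubes of $\cD_N$ and $k>N$, then
\[
\|L_kg\|_p\gc2^{(N-k)/p}\,\|g-g(\cdot-2^{-N}e_1)\|_p .
\]
\end{lemma}

\begin{proof}
Let $I=[t,t+2^{-N})\times I'\in\cD_N$, and let $\delta_I$ be the value of $g-g(\cdot-2^{-N}e_1)$ on $I$. Suppose that $|x_1-t|<2^{-k-1}$ and that $(x_2,\dots,x_d)$ lies in the cube concentric with $I'$ of half its side length. Then $\beta_k(x-\cdot)$ is supported in $I\cup(I-2^{-N}e_1)$, and since $\int\beta=0$,
\[
L_kg(x)=\delta_I\,\Theta(2^k(x_1-t)).
\]
These sets of points $x$ are disjoint for different $I$. Integration over them gives $\|L_kg\|_p\gc(2^{-k}2^{-N(d-1)})^{1/p}\|\{\delta_I\}\|_{\ell^p}$, as asserted.
\end{proof}

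\begin{proof}[Proof of Proposition \ref{P:top}]
Let $0\ne f\in C_c^\infty(\R^d)$. The functions
\[
2^N\big(\E_Nf-(\E_Nf)(\cdot-2^{-N}e_1)\big)=\E_N\big[2^N\big(f-f(\cdot-2^{-N}e_1)\big)\big]
\]
converge uniformly to $\partial_1f\neq0$. By the lemma, for $k>N\ge N_0(f)$,
\begin{equation}\label{grad}
2^{ks}\|L_k\E_Nf\|_p\gc2^{(k-N)(s-1/p)}\,2^{N(s-1)}\,\|\partial_1f\|_p,
\end{equation}
with a constant independent of $f$. Assume \eqref{star} and take $f$ supported in $\Omega$. Letting $k\to\infty$ with $N$ fixed gives \eqref{C3}, and letting $k=N+1\to\infty$ gives $s\le1$. The last assertion also follows from \eqref{grad} with $k=N+1$, since $2^k\|L_kf\|_p\to0$ for $f\in C_c^\infty$.
\end{proof}

\subsection{\it Test functions}
Choose $t_0$ with $\Theta(t_0)\ne0$ and put
\[
\eta(x)=-\Theta(t_0)^{-1}\,\beta(x_1+t_0,\,x_2-\tfrac12,\dots,x_d-\tfrac12).
\]
Then $\eta$ is supported in $(-1,1)\times(0,1)^{d-1}$, has the moments required in (F3), and has integral $\pm1$ over $\{\pm x_1>0\}$. Let $r=d$ if $p\le1$ and $r=1$ if $p>1$, so that $\sigma=r(1/p-1)$. With $Z_j=\{0\}^r\times\{0,\dots,2^j-1\}^{d-r}$, define
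\begin{gather*}
\eta_j=2^{jr}\sum_{\mu\in Z_j}\eta(2^j\cdot-\mu),\\
v_j=2^{jr}\one_{[0,2^{-j})^r\times[0,1)^{d-r}},\qquad w_j=v_j-v_j(\cdot+2^{-j}e_1).
\end{gather*}
Write $\eta_{j,t}=\eta_j(\cdot-te_1)$ and $w_{j,t}=w_j(\cdot-te_1)$. Computing means, we find
\begin{equation}\label{mart}
\E_N\eta_{j,t}=w_{N,t}\qquad\text{if } N\le j,\ t\in2^{-N}\Z .
\end{equation}
Since $\|w_N-w_N(\cdot-2^{-N}e_1)\|_p\ge\|v_N\|_p=2^{-N\sigma}$, Lemma \ref{L:jump} gives
\begin{equation}\label{wlow}
2^{N\sigma}\|L_{N+1}w_N\|_p\gc1 .
\end{equation}
Finally, let $f$ be a sum of $m$ different functions $\eta_{j_i,t_i}$ with $t_i\in2^{-j_i}\Z$. As $2^{j(s-d/p)}2^{jr}(\#Z_j)^{1/p}=2^{j(s-\sigma)}$, (F3) gives
\begin{equation}\label{up}
\|f\|\lc
\begin{cases}
\|\{2^{j_i(s-\sigma)}\}_i\|_{\ell^q}&\text{if the $j_i$ are distinct},\\
2^{j(s-\sigma)}m^{1/p}&\text{if all $j_i$ equal $j$}.
\end{cases}
\end{equation}

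\begin{proof}[Proof of Proposition \ref{P:bottom}]
(a) For $f=\sum_{j=1}^m\eta_j$ we have $\E_1f=mw_1$. So \eqref{star} and \eqref{up} give $m\lc\|\{2^{j(s-\sigma)}\}_{j=1}^m\|_{\ell^q}$ for all $m$. Hence $s\ge\sigma$, and $q\le1$ if $s=\sigma$.

Now let $s=\sigma$. We let $\E_m$ merge $m$ scales into one. With $t_i=4i2^{-m}\le2$,
\[
f=\sum_{i=1}^m\eta_{m+i,\,t_i}\in C_c^\infty(\Omega),\qquad \E_mf=\sum_{i=1}^mw_{m,t_i}.
\]
The functions $L_{m+1}w_{m,t_i}$ have disjoint supports. By \eqref{wlow}, \eqref{star} and \eqref{up}, $m^{1/p}\lc\|\E_mf\|\lc\|f\|\lc m^{1/q}$. Thus $q\le p$.

(b) Here we let $S^{(m)}$ spread one scale over $m$ scales. By \eqref{slant} and \eqref{mart},
\[
f=\sum_{i=0}^{m-1}\eta_{m,\,4i+1}\qquad\text{has}\qquad S^{(m)}f=\sum_{i=0}^{m-1}w_{m-i,\,4i+1}.
\]
The terms of the last sum keep disjoint supports under each $L_k$. Hence $\|L_{N+1}S^{(m)}f\|_p\ge\|L_{N+1}w_N\|_p$ for $1\le N\le m$. By \eqref{wlow} and \eqref{up}, $m^{1/q}\lc\|S^{(m)}f\|\lc\|f\|\lc m^{1/p}$. Thus $q\ge p$.
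\end{proof}

The proof of Theorem \ref{T:main} is complete.

\section{The remaining necessary conditions}\label{S:rest}

Each property in Theorems \ref{T:local} and \ref{T:EN} implies \eqref{star}. In view of \S\ref{S:enum} and Theorem \ref{T:main}, only three cases remain to be excluded.

\subsection{\it Failure of unconditionality when $s=\sigma$ and $p=q\le1$}
For an unconditional basis, the projections onto finite subsets are uniformly bounded; see \cite{AABW} for the quasi-Banach case. The projection onto the Haar functions of level $<m$ supported in $[0,1]^d$ maps $\eta_m$ to $v_m$, and $\|\eta_m\|\lc1$. But for each $k\ge1$ we have $L_kv_m\to\beta_k$ pointwise, and $2^{k\sigma}\|\beta_k\|_p=\|\beta\|_p$. By Fatou's lemma $\|v_m\|\to\infty$.

\subsection{\it Failure of \eqref{star} when $p=\infty$, $s=-1$ and $q\le1$}
The function $f=\sum_{i=1}^{2^m}\eta_{m,\,i2^{-m}}$ satisfies $\|f\|\lc1$ by \eqref{up}. By \eqref{mart} its average telescopes to $G_m:=\E_mf=v_m(\cdot-e_1)-v_m$. For fixed $k\ge1$ and $|t|<1/2$,
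\[
\lim_{m\to\infty}2^{-k}L_kG_m(2^{-k}t,\tfrac12,\dots,\tfrac12)=-\Theta'(t).
\]
Since $\Theta'\not\equiv0$ and $q<\infty$, it follows that $\|G_m\|\to\infty$.

\subsection{\it Failure of uniform bounds for $\E_N$ when $s=1$ and $q>\rho$}
By \eqref{C3} we may assume $p\le1$, so $\rho=p$. By \eqref{grad}, uniform bounds on $B$ imply $\|\partial_1f\|_p\lc\|f\|$ for all $f\in C_c^\infty(\R^d)$. Take
\[
f(x)=\sum_{j=1}^m2^{j(d/p-1)}\eta\big(2^j(x-je_1)\big).
\]
The supports are disjoint, so $\|\partial_1f\|_p=m^{1/p}\|\partial_1\eta\|_p$, whereas $\|f\|\lc m^{1/q}$ by (F3). This forces $q\le p$. Theorems \ref{T:local} and \ref{T:EN} are proved.\qed

\section{Density when $s=1$}\label{S:dense}

For $\frac d{d+1}\le p<1$ it is shown in \cite[\S8.1]{GSU} that $\Span\cH_d$ is not dense in $B^1_{p,q}$ if $q\le p$, and it is suggested there that the same holds for $q>p$. Corollary \ref{C:synth} shows that this is not so.

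\begin{proposition}
If $\frac d{d+1}\le p<1$ and $p<q<\infty$, then $\Span\cH_d$ is dense in $B^1_{p,q}(\R^d)$.
\end{proposition}

\begin{proof}
It suffices to approximate $f\in C_c^\infty$; constants may depend on $f$. Let $I_1,\dots,I_m$ be the cubes of $\cD_N$ that meet the support of $f$, so $m\lc2^{Nd}$. We average at a different scale on each of them:
\[
g=\sum_{i=1}^m\one_{I_i}\E_{N+i}f\in\Span\cH_d .
\]
On each of the $2^{id}$ cubes of $\cD_{N+i}$ inside $I_i$, the function $f-\E_{N+i}f$ is $O(2^{-N-i})$ times an $(N+i)$-atom. Hence $[\one_{I_i}(f-g)]_{N+i}\lc2^{-Nd/p}$. Since $\tau<1<1/p$, Corollary \ref{C:synth}(b) gives
\[
\|f-g\|\lc m^{1/q}\,2^{-Nd/p}\lc2^{-Nd(1/p-1/q)}\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
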